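\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\mdef}[1]{\textit{\textbf{#1}}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cyc}{cyc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}
\title[Unimodality of Genus Distributions]{Unimodality of Genus Distributions with Large Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjecture that every genus distribution is log-concave was disproved by Mohar, who conjectured that unimodality survives. We prove Mohar's conjecture for all large graphs whose genus is not extremely concentrated. Given $\delta>0$, every sufficiently large connected graph with $m$ edges whose genus has standard deviation at least $m^\delta$ has a unimodal genus distribution. With no hypothesis on the variance, the distribution is monotone on each side of a window of radius $m^{\delta}$ about the average genus. We also show that log-concavity holds at the genera of all but a stretched-exponentially small fraction of the embeddings, once the variance exceeds a fixed power of $\log m$. Nothing is assumed about degrees, connectivity, or recursive structure. The proofs represent a random embedding by independent three-way switches and rest on a concentration theorem for sums over its faces.
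\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the shape of the genus distribution of an arbitrary graph. Positive results on this subject have mostly come from formulas or recurrences for particular families, and these are not available in general. We work instead with the number of cycles in a random product of disjoint $3$-cycles and a fixed permutation. Every genus distribution can be approximated in this model, and the model is closed under conditioning. This closure lets us use induction near the mean and an extremal argument in the tails.

\subsection{Historical background}
Genus distributions were introduced by Gross and Furst \cite{GF}. Gross, Robbins, and Tucker \cite{GRT} conjectured in 1989 that they are always log-concave. This was confirmed for bouquets \cite{GRT}, for ladders \cite{FGS}, and for many other families. Gross, Mansour, Tucker, and Wang \cite{GMTW}, whose work is our starting point, confirmed it for chains of amalgamated graphs whose partial genus distributions satisfy certain ratio inequalities.

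Mohar \cite{Mo} found counterexamples in 2024, and Chen and Yang \cite{CYzeros} have since found outerplanar ones. Mohar's examples are unimodal, and he proposed the following replacement.

\begin{conj}[Mohar \cite{Mo}]\label{conj:M}
The genus distribution of every graph is unimodal.
\end{conj}

On the asymptotic side, normal limit laws are known for linear, tree-like, and ring-like families \cite{ZPC,CFGZ}. Chen and Yang \cite{CYwheels} treat both normality and unimodality for wheels.

\subsection{Unimodal and log-concave sequences}
A nonnegative sequence $(a_k)$ is \mdef{unimodal} if it weakly increases up to some index and weakly decreases afterwards. It is \mdef{log-concave} at $k$ if $a_k^2\ge a_{k-1}a_{k+1}$. Such properties are often deduced from the location of the zeros of the generating polynomial \cite{Stan}. For general graphs this route appears to be closed, since the zeros of genus polynomials are dense in the complex plane \cite{CYzeros}.

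Our methods are probabilistic, and several ideas are borrowed. Summing centred random bits over an explored cluster goes back to Aizenman, Kesten, and Newman \cite{AKN}; see also Hutchcroft \cite{Hu}. Its use to bound Fourier coefficients follows \cite{OS,SS}. Our estimates for overlapping explorations are adaptive relatives of Shearer's inequality and of the read-$k$ tail bound in \cite{GLSS}. The variable $T$ of Theorem~\ref{thm:kernel} is a Stein kernel, in the spirit of \cite{Cha}.

\subsection{Genus distribution of a graph}
Graphs are connected, and they may have loops and multiple edges. Embeddings are cellular and oriented, and we identify them with rotation systems \cite{GT}. The \mdef{genus distribution} of $G$ is the sequence $(g_k)$, where $g_k$ counts the rotation systems of genus $k$. We write $\mu(G)$ and $\sigma(G)$ for the mean and the standard deviation of the genus of a uniformly random rotation system.

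\begin{thm}\label{thm:main}
For every $\delta>0$ there is an $m_0$ such that the following hold for every graph $G$ with $m\ge m_0$ edges.
\begin{itemize}
\item[(i)] If $\sigma(G)\ge m^\delta$, then the genus distribution of $G$ is unimodal.
\item[(ii)] Whatever the value of $\sigma(G)$, a positive term $g_k$ satisfies $g_{k-1}<g_k$ if $k\le\mu(G)-m^\delta$, and it satisfies $g_{k+1}<g_k$ if $k\ge\mu(G)+m^\delta$.
\end{itemize}
\end{thm}

These statements cover the whole range from the minimum genus to the maximum genus. Our second theorem shows that the original log-concavity conjecture is correct at the genus of almost every embedding, under a much weaker hypothesis on the variance.

\begin{thm}\label{thm:lc}
There are absolute constants $C,c>0$ with the following property. Let $G$ have $m\ge C$ edges, and suppose that $\sigma=\sigma(G)\ge(\ln m)^C$. Then
\[
\frac{g_k^2}{g_{k-1}g_{k+1}}=1+\sigma^{-2}+O(\sigma^{-5/2})>1
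\qquad\text{whenever } |k-\mu(G)|\le\sigma^{1+c}.
\]
The remaining genera account for a fraction at most $\exp(-\sigma^{c})$ of the embeddings.
\end{thm}

We do not prove Conjecture~\ref{conj:M} in full. It remains open for small graphs, and inside the central window for graphs with $\sigma(G)=m^{o(1)}$.

\subsection{Outline of this paper}
In \S\ref{sec:net} we introduce switching networks and prove the concentration theorem. In \S\ref{sec:bulk} we establish log-concavity near the mean, and in \S\ref{sec:tail} we establish monotonicity in the tails. These three sections make no reference to graphs. The application to genus distributions, with examples, is in \S\ref{sec:graphs}.

\section{Switching Networks}\label{sec:net}

Throughout, $n$ is a sufficiently large integer and $\lambda=\ln n$. The letters $C$ and $c$ denote positive absolute constants whose values may change from one occurrence to the next. We write $\|a\|$ for the Euclidean norm of a vector, $\|Y\|_q$ for the $L^q$ norm of a random variable, and $\E[Y;\mathcal A]$ for $\E[Y\one_{\mathcal A}]$.

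A variable $Y$ is \mdef{$B$-subgaussian} if $\E e^{tY}\le e^{t^2B^2/2}$ for all real $t$. The parameter $B$ is subadditive, and it does not increase under averaging or conditional expectation. A centred variable with $\|Y\|_q\le B\sqrt q$ for all $q\ge2$ is $CB$-subgaussian. If $Y$ is $B$-subgaussian and $H\ge1$, then
\begin{equation}\label{eq:sg}
\E[|Y|;\mathcal A]\le CB\sqrt H\;\PP(\mathcal A)\qquad\text{whenever }\PP(\mathcal A)\ge e^{-H}.
\end{equation}

A \mdef{network} consists of a set of at most $n$ \mdef{lanes}, a permutation $\pi_0$ of the lanes, and a set $V$ of pairwise disjoint $3$-cycles of lanes, called \mdef{switches}. A \mdef{state} is a vector $\epsilon\in\{\pm1\}^V$ of signs, chosen uniformly at random. Its \mdef{faces} are the cycles of the permutation
\[
\pi_0\prod_{v:\ \epsilon_v=-1}v .
\]
Fixing some of the signs gives another network on the same lanes, which we call a \mdef{minor}.

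\smallskip\noindent\textbf{Notation}.
Let $X$ be half the number of faces, with mean $\mu$ and variance $\sigma^2$. Since $3$-cycles are even, $X$ takes its values in one coset of $\mathbb Z$, and the indices $k$ and $l$ range over that coset. Let $N_v\in\{1,2,3\}$ be the number of faces that meet the switch $v$. For a function $f$ of the state we put $\hat f(v)=\E[\epsilon_vf]$, so that $\|\hat f\|^2\le\Var f$.

\subsection{Revealing the switches}
An \mdef{ordering} reveals the signs one at a time, and it may choose each switch according to the signs already seen. A random vector $d=(d_v)$ is \mdef{adapted} if each $d_v$ is determined by the signs seen before $v$. The switches revealed up to a stopping time of some ordering form a \mdef{stopping set} $U$. We write $\F_U$ for the information revealed. Conditioning on $\F_U$ produces a minor.

An \mdef{arc} is a sequence of distinct consecutive lanes of a face. We can \mdef{trace} an arc from a given lane by revealing just the switches that it meets. For a set $A$ of lanes we define
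\[
Z(d)=\sum_{v}d_v\epsilon_v,\qquad
Z_A(d)=\sum_{v\text{ meets }A}d_v\epsilon_v,\qquad
\Phi(d)=\sum_vd_v\epsilon_vN_v=\sum_{\text{faces }W}Z_W(d).
\]
If $d$ is adapted and $\|d\|\le B$, then $Z(d)$ is $B$-subgaussian, by Azuma's inequality. Given an ordering, let $\gamma_v$ be the value of $\hat X(v)$ in the minor in which $v$ is revealed. The vector $\gamma$ is adapted, and $X-\mu=Z(\gamma)$.

\begin{lemma}\label{lem:id}
Changing one sign changes $X$ by at most $1$. For every adapted $d$ and every function $f$,
\begin{equation}\label{eq:id}
2\,\E[Z(d)f(X)]=\E\bigl[(\Phi(d)-Z(d))\,(f(X)-f(X-1))\bigr].
\end{equation}
In particular, $2\hat X(v)=\E[\epsilon_vN_v]$, and
\begin{equation}\label{eq:flux}
2\,\E[Z(d);X>l]=\E[\Phi(d)-Z(d);X=l+1]=\E[\Phi(d)-3Z(d);X=l].
\end{equation}
\end{lemma}

\begin{proof}
Changing $\epsilon_v$ preserves the faces that miss $v$, and it preserves the parity of $N_v$. So either it preserves $N_v$ and $X$, or it exchanges a state having $N_v=1$ with a state having $N_v=3$, in which $X$ is larger by $1$. Summing over such pairs of states proves \eqref{eq:id} when $d$ is a coordinate vector. For general $d$ we apply this case in the minor reached at each step of the ordering. The remaining claims follow on taking for $f$ the identity and the indicators of $(l,\infty)$ and $[l,\infty)$.
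\end{proof}

The Poincar\'e inequality on the cube \cite{OD}, applied to the indicator of $\{X>k\}$, now gives
\begin{equation}\label{eq:haz}
\PP(X>k)\,\PP(X\le k)\le n\,\PP(X=k),
\end{equation}
and the same bound holds for $\PP(X<k)\PP(X\ge k)$.

\subsection{Sums over faces}
In the next lemma, the ordering to which $d$ is adapted need not be related to the one that defines the stopping set or the arcs.

\begin{lemma}\label{lem:arcs}
Let $d$ be adapted, with $\|d\|\le B$.
\begin{itemize}
\item[(i)] For every stopping set $U$, the sum $Z(d\one_U)$ is $2B$-subgaussian.
\item[(ii)] Let each of the arcs $A_1,\dots,A_r$ be traced from a prescribed lane up to a stopping time. For any fixed choice of signs, there is a $CB$-subgaussian variable that equals $\sum_j\pm Z_{A_j}(d)$ whenever the arcs are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Given $\F_U$, the signs outside $U$ are independent and uniform, and $d\one_{V\setminus U}$ is adapted in the resulting minor. Hence both $Z(d)$ and $Z(d\one_{V\setminus U})$ are $B$-subgaussian. This proves (i).

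For (ii) we may treat the two signs separately, so let all signs be positive. Keep each arc independently with probability $t$, and let $U_t$ be the stopping set of switches met by the kept arcs. If $v$ meets $k_v$ arcs, then $v\in U_t$ with probability $q(t)=1-(1-t)^{k_v}$. For disjoint arcs we have $k_v\le3$, and therefore
\[
k_v=9q(1/3)-\tfrac92\,q(2/3)+q(1).
\]
Thus $\sum_jZ_{A_j}(d)$ is a fixed linear combination of averages of variables $Z(d\one_{U_t})$, and (i) applies.
\end{proof}

When some lanes have been marked, a \mdef{segment} is an arc that runs from a mark up to, but not including, the next mark.

\begin{lemma}\label{lem:square}
Let $\psi(x)=\min(x^2,|x|)$, let $d$ be adapted with $\|d\|\le1$, and let $q\ge2$. Then the sum $Y=\sum_W\psi(\sqrt q\,Z_W(d))$ over all faces satisfies $\|Y\|_q\le Cq\lambda$.
\end{lemma}

\begin{proof}
Fix a set of marks, and let $Y'$ be the corresponding sum over segments. Averaging Lemma~\ref{lem:arcs}(ii) over the signs gives $\E\prod_A\cosh(\sqrt qZ_A(d))\le e^{Cq}$. Since $\ln\cosh x\ge\psi(x)/3$, we obtain $\E e^{Y'/3}\le e^{Cq}$, and so $\|Y'\|_q\le Cq$. Now choose $j$ uniformly from $\{0,\dots,\lceil\log_2n\rceil\}$ and mark each lane with probability $2^{-j}$. Any given face carries exactly one mark, and so is a segment, with probability at least $c/\lambda$. Hence $Y$ is at most $C\lambda$ times the average of $Y'$.
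\end{proof}

\begin{lemma}\label{lem:face}
Let $\phi$ be a real function on cyclic sequences of lanes. Put $\Psi=\sum_W\phi(W)$ and $Q=\sum_W\phi(W)^2$. Then $\|\Psi-\E\Psi\|_q^2\le q\lambda^C\|Q\|_{q/2}$ for $q\ge2$.
\end{lemma}

\begin{proof}
The faces that miss $v$ do not depend on $\epsilon_v$. For a fixed unit vector $a$ it follows that
\[
\langle a,\hat\Psi\rangle=\E\sum_W\phi(W)Z_W(a).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:square} with $q=2$, we have $\|\hat\Psi\|^2\le\lambda^C\E Q$. The same holds in every minor. At each step we reveal the switch for which $|\hat\Psi(v)|$ is least. When $r$ switches remain, the squared martingale increment is at most $\lambda^C/r$ times the conditional mean of $Q$.

The two-point hypercontractive inequality \cite{OD} implies $\|Y+\epsilon Y'\|_q^2\le\|Y\|_q^2+q\|Y'\|_q^2$ for a uniform sign $\epsilon$ independent of $(Y,Y')$. We apply it at each step and use $\sum_r1/r\le2\lambda$.
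\end{proof}

\begin{lemma}\label{lem:fixed}
Let $U$ be a stopping set, possibly empty, and let $d$ be adapted and $\F_U$-measurable, with $\|d\|\le1$. Let $\Psi$ be the sum of $Z_W(d)$ over those faces $W$ that belong to a prescribed family. Then $\Psi-\E[\Psi\mid\F_U]$ is $\lambda^C$-subgaussian.
\end{lemma}

\begin{proof}
A face determines the signs of the switches that it meets. So, given $\F_U$, the quantity $Z_W(d)$ is a function of $W$. Fix $q\ge2$, and let $Y$ be as in Lemma~\ref{lem:square}. The terms with $|Z_W(d)|>q^{-1/2}$ have absolute sum at most $Y/\sqrt q$. The other terms have sum of squares at most $Y/q$, and we apply Lemma~\ref{lem:face} to them conditionally on $\F_U$. After centring, each part has $L^q$ norm at most $\lambda^C\sqrt q$.
\end{proof}

\subsection{The concentration theorem}

\begin{thm}\label{thm:conc}
For any ordering and any adapted $d$ with $\|d\|\le B$, the variable
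\[
\Phi^\circ(d)=\Phi(d)-2\langle d,\gamma\rangle
\]
is $\lambda^CB$-subgaussian.
\end{thm}

\begin{proof}
Let $B=1$. By Lemma~\ref{lem:id}, each term $d_v(\epsilon_vN_v-2\gamma_v)$ is centred given the signs seen before $v$, and it is bounded by $4|d_v|$. The terms with $|d_v|<1/n$ therefore have a centred sum bounded by $4$, and we discard them.

Let $K_j$ be the least constant such that $\Phi^\circ(d)$ is $K_j2^{-j/2}$-subgaussian, in every network, whenever $\|d\|^2\le2^{-j}$ and all nonzero entries of $d$ have modulus at least $1/n$. Then $K_j=0$ for $2^j>n^2$. Given such a $d$, stop just after the switch at which the running sum of squares first exceeds $2^{-j-1}$, or at the end if there is no such switch. Call the stopping set $U$. Write $d=d'+d''+d'''$ for the parts before, at, and after that switch. Then $\Phi^\circ(d)$ equals
\[
\Bigl(\E[\Phi^\circ(d')\mid\F_U]+\Phi^\circ(d''')\Bigr)+\Bigl(\Phi(d')-\E[\Phi(d')\mid\F_U]\Bigr)+\Phi^\circ(d'').
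\]
In the first bracket, the first summand is $K_{j+1}2^{-(j+1)/2}$-subgaussian and $\F_U$-measurable. The second summand has the same parameter conditionally on $\F_U$. So the bracket is $K_{j+1}2^{-j/2}$-subgaussian. Lemma~\ref{lem:fixed} applies to the second bracket, and the last term is centred and bounded by $4\cdot2^{-j/2}$. Hence $K_j\le K_{j+1}+\lambda^C$, and $K_0\le\lambda^C$.
\end{proof}

In a given network let $f=(X-\mu)^2$. If there are $r$ switches, then one of them satisfies both $\hat X(v)^2\le2\|\hat X\|^2/r$ and $\hat f(v)^2\le2\|\hat f\|^2/r$. A \mdef{balanced ordering} reveals such a switch of the current minor at every step.

\begin{thm}\label{thm:kernel}
For a balanced ordering, put $T=(\Phi(\gamma)-Z(\gamma))/2$. Then $|T|\le n$, and $\E[X-\mu;X\ge k]=\E[T;X=k]$ for all $k$. If $H\ge\lambda$, then with probability at least $1-e^{-H}$,
\[
|X-\mu|+\bigl|\|\gamma\|^2-\sigma^2\bigr|+|T-\sigma^2|\le\lambda^C(\sigma\sqrt H+H).
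\]
\end{thm}

\begin{proof}
The first two claims follow from $|\gamma_v|\le1/2$ and from \eqref{eq:flux}. For $f=(X-\mu)^2$ and a fixed unit vector $a$, Identity~\eqref{eq:id} gives
\[
\langle a,\hat f\rangle=\Cov(\Phi(a),X)-2\langle a,\hat X\rangle .
\]
So $\|\hat f\|\le\lambda^C\sigma$, by Lemma~\ref{lem:fixed}.

Let $Y_t$ be the variance of the minor reached after $t$ steps, plus the sum of $\gamma_v^2$ over the revealed switches. This is a martingale from $\sigma^2$ to $\|\gamma\|^2$. Its increments are $\epsilon_v\hat f(v)$, computed in the current minor. Until $|Y_t-\sigma^2|$ first exceeds $u$, their squares sum to at most $\lambda^C(\sigma^2+u)$. By Azuma's inequality, $u$ is exceeded with probability at most $2\exp(-u^2/(\lambda^C(\sigma^2+u)))$. This proves the bound on $\|\gamma\|^2$.

Now cut off $\gamma$ before its running sum of squares exceeds $\sigma^2+u$. The other two bounds follow from Azuma's inequality and Theorem~\ref{thm:conc}, because $X-\mu=Z(\gamma)$ and $T=\|\gamma\|^2+(\Phi^\circ(\gamma)-Z(\gamma))/2$.
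\end{proof}

\section{Log-Concavity Near the Mean}\label{sec:bulk}

\subsection{Decay of the characteristic function}
One use of Identity~\eqref{eq:id} gains a single power of $\sigma$. To gain more, we express the error terms through characteristic functions of other networks, and we iterate.

\begin{lemma}\label{lem:fourier}
There is a constant $C_1\ge2$ such that $|\E e^{i\vartheta X}|\le e^{-8L}$ whenever $L\ge\lambda$ and $L^{C_1}/\sigma\le|\vartheta|\le\pi$.
\end{lemma}

\begin{proof}
Put $J=\lceil10L\rceil$, $q=L^3$, and $s=\sigma/\lambda$. By Theorem~\ref{thm:kernel}, we have $2\|X-\mu\|_q\le\bar s$ for some $\bar s=L^C\sigma$. We keep the numbers $\mu,s,\bar s$ fixed. For $0\le j\le J$, let $\mathcal C_j$ be the class of networks with
\[
\|\hat X\|\ge(1-j/2J)\,s\qquad\text{and}\qquad\|X-\mu\|_q\le(1+j/J)\,\bar s,
\]
and let $\chi_j$ be the largest value of $|\E e^{i\vartheta X}|$ on $\mathcal C_j$.

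Run a balanced ordering of the given network until $\|\hat X\|\ge s$. If this never happens, then $\|\gamma\|^2\le4\lambda s^2\le\sigma^2/2$, which has probability at most $e^{-20L}$. By Markov's inequality, conditioning increases an $L^q$ norm by a factor at most $e^{20L/q}$, except with probability $e^{-20L}$. So we reach $\mathcal C_0$ with probability at least $1-2e^{-20L}$, and it suffices to prove
\begin{equation}\label{eq:rec}
\chi_j\le(\chi_{j+1}+e^{-9L})/e\qquad(0\le j<J).
\end{equation}

Fix a network in $\mathcal C_j$ and put $a=\hat X/\|\hat X\|$. Let $w=\lceil L^{C'}\rceil$, where $C'$ is a large constant and $C_1$ is much larger. Then $a_v^2\le1/w$ for all $v$. Call a stopping set $U$ \mdef{small} if $\|a\one_U\|^2\le L^3/w$, except with probability $e^{-20L}$. A \mdef{rewiring} replaces $\pi_0$ by $\rho\pi_0$, where $\rho$ moves at most three lanes. It changes $X$, and hence $\|\hat X\|$, by at most $1$.

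\smallskip\noindent\emph{Step 1: if $U$ is small, then the minor given $\F_U$ and all its rewirings lie in $\mathcal C_{j+1}$, except with probability $e^{-18L}$.}
The condition on the $L^q$ norm follows from Markov's inequality as before. Let $\hat X_U$ refer to the minor, and let $\gamma$ refer to an ordering that begins by revealing $U$. Then
\[
2\langle a,\hat X_U\rangle=\E[\Phi(a)\mid\F_U]-\E[\Phi^\circ(a\one_U)\mid\F_U]-2\langle a\one_U,\gamma\rangle .
\]
Except with probability $Ce^{-20L}$, the first term is $2\|\hat X\|+O(L^C)$ by Lemma~\ref{lem:fixed}, and the second is $O(L^C)$ by Theorem~\ref{thm:conc}. Burkholder's inequality \cite{Bu} bounds the $L^q$ norm of $\|\gamma\|$ by $Cq\|X-\E X\|_q$. So, with a similar exception, the third term is at most $L^C\bar s/\sqrt w$ in modulus. For large $C'$ and $C_1$, the total loss is less than $s/4J$, as required.

\smallskip\noindent\emph{Step 2: a decomposition of $Z(a)$ and $\Phi(a)$.}
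Partition $V$ into $w$ fixed sets $U$ with $\|a\one_U\|^2\le2/w$. This writes $Z(a)$ as a sum of $w$ terms $Z(a\one_U)$.

Give each lane of a switch $v$ the weight $a_v^2/3$, and give the other lanes weight $0$. Choose $w$ marks independently according to these weights. Also give the lanes a uniformly random order of priority, and independent uniform colours from $\{1,\dots,w\}$. From each unmarked lane $y$, trace an arc until the next lane is marked or has priority at least that of $y$. Let $U_r$ be the set of switches met by the arcs whose initial lanes have colour $r$.

For a fixed state, the following statements hold except with probability $e^{-30L}$. Every arc without a mark has weight at most $CL/w$, by a union bound. Every lane lies on at most $CL$ traced arcs, since their initial lanes are records of priority in the backward direction, and the number of records is a sum of independent indicators with mean at most $2\lambda$. Consequently $\|a\one_{U_r}\|^2\le L^3/w$ for every $r$, by the Chernoff bound. We may therefore fix the marks, priorities, and colours so that every $U_r$ is small, and so is the set of switches met by any three segments.

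Let $\Phi_r$ be the sum of $Z_W(a)$ over the unmarked faces whose lane of highest priority has colour $r$. It is $\F_{U_r}$-measurable, and $\|\Phi_r-\E\Phi_r\|_2\le\lambda^C$ by Lemma~\ref{lem:fixed}. By inclusion--exclusion, the contribution of the marked faces to $\Phi(a)$ is
\begin{equation}\label{eq:marked}
\sum_{I}(-1)^{|I|+1}S_I\,\one[\text{the marks in $I$ lie on one face}].
\end{equation}
Here $I$ runs over the sets of one, two, or three marks, and $S_I$ is the sum of $a_v\epsilon_v$ over the switches that meet the segment of every mark in $I$. By inclusion--exclusion and Lemma~\ref{lem:arcs}(i), we have $\|S_I\|_2\le C$. In particular, the mean of \eqref{eq:marked} is $O(w^3)$.

\smallskip\noindent\emph{Step 3: removal of the indicators.}
Let $x=e^{i\vartheta/2}$, and let $\alpha$ be the permutation of $I$ given by first return along the faces. Write $\cyc$ for the number of cycles. Rewiring by a permutation $\rho$ of $I$ preserves the segments and replaces $\alpha$ by $\rho\alpha$. The matrix $(x^{\cyc(\rho^{-1}\alpha)})_{\rho,\alpha}$ is normal. Its eigenvalues are among
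\[
x,\quad x(x\pm1),\quad x(x+1)(x+2),\quad x(x^2-1),\quad x(x-1)(x-2),
\]
and all of these have modulus at least $c|\vartheta|$. So the product of $e^{i\vartheta X}$ with the indicator in \eqref{eq:marked} is a linear combination, with constant coefficients $O(1/|\vartheta|)$, of the variables $e^{i\vartheta X'}$ for at most six rewirings.

\smallskip
Identity~\eqref{eq:id} gives
\[
2\|\hat X\|\,\E e^{i\vartheta X}=\Bigl(1+\frac2{1-e^{-i\vartheta}}\Bigr)\E[Z(a)e^{i\vartheta X}]-\E[(\Phi(a)-\E\Phi(a))e^{i\vartheta X}].
\]
By Steps 2 and 3, the right side is a sum of $O(w^3)$ terms $\E[Ye^{i\vartheta X'}]$. In each term $X'$ belongs to a rewiring, possibly the trivial one, the variable $Y$ is $\F_U$-measurable for a small $U$, and $\|Y\|_2\le\lambda^C/|\vartheta|$. Conditioning on $\F_U$ and using Step 1, we obtain
\[
\chi_j\le\frac{w^3\lambda^C}{s|\vartheta|}\,(\chi_{j+1}+e^{-9L}).
\]
For large $C_1$ this is \eqref{eq:rec}.
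\end{proof}

\subsection{A local limit theorem with second differences}
Let $\varphi$ be the normal density with mean $\mu$ and variance $\sigma^2$, and put $p_k=\PP(X=k)$.

\begin{thm}\label{thm:bulk}
There are constants $C$ and $C_0>2C$ with the following property. Suppose that $L\ge\lambda$ and $\sigma\ge L^{C_0}$. Then $\PP(|X-\mu|\ge\frac32\sigma\sqrt L)<e^{-L}$. For $|k-\mu|\le2\sigma\sqrt L$, we have $p_k=\varphi(k)(1+O(L^C/\sigma))$ and
\[
\frac{p_{k-1}}{p_k}=1+\frac{k-\mu+O(L^C)}{\sigma^2},\qquad
\frac{p_k^2}{p_{k-1}p_{k+1}}=1+\frac1{\sigma^2}+O\Bigl(\frac{L^C}{\sigma^3}\Bigr).
\]
\end{thm}

\begin{proof}
Let $u_k=\E[X-\mu;X\ge k]$, so that $u_k-u_{k+1}=(k-\mu)p_k$. By Theorem~\ref{thm:kernel} with $H=20L$,
\[
u_k=\sigma^2p_k(1+O(L^C/\sigma))+O(e^{-18L}).
\]
At the first $k\ge\mu$ we have $u_k=\E|X-\mu|/2\ge\sigma^2/n\ge e^{-L}$. By induction outward in both directions, for $|k-\mu|\le3\sigma\sqrt L$ we obtain $u_k\ge e^{-6L}$ and
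\[
\ln(u_{k+1}/u_k)=-(k-\mu+O(L^C))/\sigma^2 .
\]
Summation shows that $p_k=A\varphi(k)(1+O(L^C/\sigma))$ in this range, for a number $A$ independent of $k$. For $k>\mu$ we have $\PP(X\ge k)\le u_k/(k-\mu)$, and for $k<\mu$ we have $\PP(X\le k)\le u_{k+1}/(\mu-k)$. These bounds give $A=1+O(L^C/\sigma)$ and the stated tail estimate.

It remains to estimate the differences of $r_k=p_k-\varphi(k)$. By Lemma~\ref{lem:fourier} and Poisson summation, the Fourier transform of $r$ is $O(e^{-8L})$ for $L^{C_1}/\sigma\le|\vartheta|\le\pi$. It is bounded everywhere. Let $J=\lceil10L\rceil$ and $h=\lfloor\sigma/L^{C_1+1}\rfloor$. Let $K$ be the sequence whose Fourier transform is
\[
1-(1-b(\vartheta))^J,\qquad\text{where}\quad b(\vartheta)=\Bigl(\frac{\sin(h\vartheta/2)}{h\sin(\vartheta/2)}\Bigr)^4 .
\]
We have $0\le b\le1$, and $1-b\le1/e$ for $|\vartheta|\le L^{C_1}/\sigma$. Hence $r=K*r+O(e^{-8L})$.

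The support of $K$ has radius at most $2Jh\le\sigma/\sqrt L$. Its transform is at most $Jb\le CJ\min(1,(h\vartheta)^{-4})$, so its $j$th differences are $O(Jh^{-j-1})$ for $j\le2$. On a translate of the support centred at a point $k$ with $|k-\mu|\le2\sigma\sqrt L$, the density $\varphi$ varies by a bounded factor. The $j$th differences of $r$ at $k$ are therefore $O(L^C\sigma^{-j-1}\varphi(k))$ for $j\le2$. This gives the first ratio. The second follows from the identity
\[
p_k^2-p_{k-1}p_{k+1}=(p_{k+1}-p_k)(p_k-p_{k-1})-p_k(p_{k+1}-2p_k+p_{k-1}),
\]
since $\varphi(k-1)\varphi(k+1)=e^{-1/\sigma^2}\varphi(k)^2$.
\end{proof}

\section{Monotonicity in the Tails}\label{sec:tail}

In this section the values of $X$ lie in an interval of length less than $m$, where $n^{1/100}\le m\le n$. We fix an \mdef{inner} value $i$ and an \mdef{outer} value $i'=i\pm1$, and we put $l=\min(i,i')$. The \mdef{tail} $\T$ is the event $\{X\ge i\}$ if $i'=i+1$, and it is $\{X\le i\}$ if $i'=i-1$. For a minor $A$, let $p_A$, $p'_A$, and $s_A$ be the probabilities in $A$ of $\{X=i\}$, $\{X=i'\}$, and $\T$. We omit the subscript for the network under discussion. By \eqref{eq:haz}, we have $s_A\le3np_A$ whenever $s_A\le1/2$.

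\begin{thm}\label{thm:tail}
Let $\theta>0$, and let $n$ be sufficiently large in terms of $\theta$. If $s\le\exp(-n^{3\theta})$, then $p'\le(1-m^{-3})p$.
\end{thm}

The proof takes an extremal counterexample. In it, the states with $X=i$ and those with $X=i'$ look alike under any partial revealing that leaves the tail very unlikely. By \eqref{eq:flux}, however, a suitable sum $\Phi(a)$ has different means on these two sets. Only a few very large faces can account for the difference, and we show that they do not suffice.

The \mdef{biases} of an event $\mathcal A$ along an ordering form the adapted vector $\beta$ in which $\beta_v$ is the mean of $\epsilon_v$ given $\mathcal A$ and the earlier signs. We put $\beta_v=0$ when this condition has probability zero. On $\mathcal A$ we have $\prod_v(1+\beta_v\epsilon_v)=1/\PP(\mathcal A)$.

\subsection{Failures occur only on steep slopes}

\begin{lemma}\label{lem:steep}
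There is a number $\Lambda=\lambda^C\ge\lambda$ such that every minor with $s\le n^{-20}$ and $p'>(1-m^{-3})p$ satisfies $s\le\Lambda p$.
\end{lemma}

\begin{proof}
We take $i'=i+1$; the other case is its mirror image. Put $L=20\lambda$ and $H=\ln(1/s)\ge L$. Let $R=\lceil\lambda^{C'}\rceil$ for a large constant $C'$. We first show that $\sigma^2\le R^3H$.

Suppose otherwise. By \eqref{eq:flux}, we have $\E[T;X=k+1]=\E[T-(X-\mu);X=k]$. By Theorem~\ref{thm:kernel}, both $T$ and $T-(X-\mu)$ are within $\sigma^2/R$ of $\sigma^2$, except with probability $e^{-3H}$. So
\[
\PP(X=k)\le(1+3/R)\,\PP(X=k+1)+e^{-2H}\qquad\text{for all }k.
\]
Since $p\ge e^{-H}/3n$, it follows that $\PP(X\ge i'-R)\le n^2p$.

Reveal switches until the current minor $A$ has $p'_A\ge e^{-L}$. At that time $p'_A\le2e^{-L}$. If the switches run out first, then $p'_A=0$. A stopped minor whose mean exceeds $i'-R$ gives probability at least $1/m$ to $\{X\ge i'-R\}$. Such minors therefore contribute at most $2me^{-L}n^2p$ to $p'$. A stopped minor whose mean is at most $i'-R$ has standard deviation at least $L^{C_0}$, by Theorem~\ref{thm:kernel}. Theorem~\ref{thm:bulk} then applies at $i'$ and gives $p'_A\le(1-m^{-2})p_A$. Altogether $p'\le(1-m^{-3})p$, contrary to hypothesis.

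Next let $\T'=\{X>i\}$, which has probability at least $s/3$. Let $\beta$ be its biases along a balanced ordering. Then $Z(\beta)\ge H$ on $\T'$. Let $d$ be $\beta$, cut off just after its running sum of squares exceeds $H/10$. Since $\PP(Z(d)\ge H)\le e^{-4H}$, the cut occurs on at least half of $\T'$. Hence
\[
\E[Z(d);\T']=\E[\|d\|^2;\T']\ge Hs/60 .
\]
By Theorems~\ref{thm:conc} and~\ref{thm:kernel} and the bound $\sigma^2\le R^3H$, we have $|\Phi(d)|+|Z(d)|\le\lambda^CH$, except with probability $e^{-3H}$. By \eqref{eq:flux}, the left side of the display is at most $\lambda^CHp$.
\end{proof}

\subsection{An extremal counterexample}
Suppose that Theorem~\ref{thm:tail} fails for arbitrarily large $n$. For the rest of this section, constants may depend on $\theta$. For a minor $A$ with $0<s_A\le n^{-20}$, let $M_A$ be its number of switches, and put
\[
H_A=\ln(1/p_A),\qquad\eta_A=\frac{p'_A-\Lambda^{-3}s_A}{p_A}-1+2\Lambda^{-2}.
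\]
By Lemma~\ref{lem:steep}, we always have $\eta_A\le\Lambda$, and the counterexample has $\eta\ge\Lambda^{-2}/2$. The same lemma shows that
\begin{equation}\label{eq:ratio}
\eta_A\ge-\Lambda^{-2}\quad\Longrightarrow\quad s_A\le3\Lambda p_A\ \text{ and }\ p'_A\ge(1-3\Lambda^{-2})p_A .
\end{equation}

Let $\kappa=\lambda^{-1/2}$. We replace the network by a minor that maximizes $\eta_A(H_A/M_A^\theta)^\kappa$, and we drop its subscript. Then $\eta>0$ and $H\ge n^{2\theta}(2\Lambda^3)^{-1/\kappa}\ge n^\theta$. Every further minor with $0<s_A\le n^{-20}$ satisfies
\begin{equation}\label{eq:ext}
\eta_A\le\eta\,(H/H_A)^\kappa(M_A/M)^{\theta\kappa}.
\end{equation}
Let $\nu$ denote expectation conditional on $X=i$. If the states are partitioned into minors $A$ with $s_A\le n^{-20}$, then $\nu(\eta_A)=\eta$.

Apply this to the two minors defined by one switch $v$, and put $t=\nu(\epsilon_v)$. They have $\nu$-probabilities $(1\pm t)/2$, and $H_A=H-\ln(1\pm t)$. By \eqref{eq:ext} and Jensen's inequality,
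\[
1+\theta/M\le\nu(H/H_A)\le1+2t^2/H .
\]
So $t^2\ge\theta H/2M$ for every switch. Let $b_v$ be the sign of $\nu(\epsilon_v)$, and put $D=\sqrt{HM}$. We have shown that
\begin{equation}\label{eq:drift}
\nu(Z(b))\ge cD .
\end{equation}

We delete from the faces all lanes that belong to no switch. This changes $X$ by a constant, which we absorb into $i$ and $i'$, and it leaves $3M$ lanes. Let $w=\lambda^{C_2}$, where $C_2$ is much larger than the other exponents in this section. Let $\ell$ be the power of $2$ with $M/2w<\ell\le M/w$. A face, and each of its lanes, is \mdef{long} if the face has more than $\ell$ lanes, and \mdef{short} otherwise. The \mdef{window} $A_y$ of a long lane $y$ is the arc of length $\ell$ that starts at $y$. The window of a short lane is its whole face. For a vector $a$, put $\xi_y=Z_{A_y}(a)/|A_y|$ and
\[
\Sigma_0(a)=\sum_{y\text{ short}}\xi_y=\sum_{W\text{ short}}Z_W(a),\qquad
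\Sigma_1(a)=\sum_{y\text{ long}}\xi_y,\qquad
\Sigma_2(a)=\sum_{y\text{ long}}|\xi_y| .
\]

Let $a$ be a fixed vector with entries in $\{0,\pm1\}$. Except with probability $e^{-10H}$, we have $|Z(a)|\le CD$, and every family of at most $w^2$ disjoint arcs $B_j$ satisfies
\begin{equation}\label{eq:arcs}
|Z_{\bigcup B_j}(a)|+\sum_j|Z_{B_j}(a)|\le C\Bigl(H\sum_j|B_j|\Bigr)^{1/2}.
\end{equation}
Indeed, there are at most $e^H$ choices of initial lanes, lengths, and signs. For each choice we apply Lemma~\ref{lem:arcs} to the restriction of $a$ to the switches traced.

The windows of long lanes split into at most $2\ell$ families of disjoint arcs. By \eqref{eq:arcs}, the $r$th largest value of $|Z_{A_y}(a)|$ in such a family is at most $C\sqrt{H\ell/r}$. Hence, except with probability $2e^{-10H}$,
\begin{equation}\label{eq:win}
\Sigma_2(a)+\sum_{W\text{ long}}|Z_W(a)|\le CD,\quad
\sum_{y\text{ long}}\xi_y^2\le CH\ln w,\quad
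\sum_y|A_y|\xi_y^2\le\frac{C\lambda D^2}{\sqrt w}.
\end{equation}
For the short lanes in the last sum, we have combined the bound $|Z_W(a)|\le C\sqrt{H\ell}$ with Lemma~\ref{lem:square} for $d=a/\sqrt M$ and $q=H$. These estimates also hold in every minor, for vectors $a$ supported on its switches.

We now make these statistics almost constant, at almost no cost in extremality.

\begin{lemma}\label{lem:normal}
There is a minor $B$ with $H/2\le H_B\le2H$, $s_B\le e^{-H/2}$, and $\eta_B\ge\eta-\Lambda^{-2}$, and there are numbers $z\in[cD,CD]$ and $z_0,z_1,z_2$, with the following property. If $a$ is the restriction of $b$ to the switches of $B$, then in $B$,
\[
\E[|Z(a)-z|;\T]+\sum_{j=0}^2\E\bigl[|\Sigma_j(a)-z_j|;\,X\in\{i,i'\}\bigr]\le p_BD/\lambda .
\]
\end{lemma}

\begin{proof}
For each $j\ge0$ with $2^j\le\ell$, place roots of level $j$ on the lanes by a Poisson process of intensity $t2^{-j}$ per lane. From each such root, trace $2^j$ lanes, or the whole face if that is shorter. Let $U_t$ be the resulting stopping set. We shall take $t=w^{-1/8}$, and $B$ will be one of the minors defined by $U_t$.

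\smallskip\noindent\emph{The cost of sampling.}
Let $\beta$ be the biases of $\{X=i\}$ along a fixed ordering. By Pinsker's inequality and the chain rule for relative entropy, $\nu(\|\beta\|^2)\le2H$. Let $U$ be any stopping set, and let $A$ be its minor. Given $\F_U$, the variables
\[
\prod_{v\notin U}(1+\beta_v\epsilon_v)\qquad\text{and}\qquad\exp\bigl(\pm Z(\beta\one_{V\setminus U})-\|\beta\|^2/2\bigr)
\]
have mean at most $1$. A nonnegative variable $Y$ of mean at most $1$ satisfies $\E[\ln Y\mid\mathcal A]\le-\ln\PP(\mathcal A)$. Using also the case $U=\emptyset$, we deduce
\[
\nu(H-H_A)\le\nu(Z(\beta\one_U))\qquad\text{and}\qquad|\nu(Z(\beta\one_U))|\le4H .
\]
The average of $\nu(Z(\beta\one_{U_t}))$ over the roots is
\[
f(t)=\sum_v\nu\bigl(\beta_v\epsilon_v(1-e^{-tk_v})\bigr),
\]
where $k_v$ depends on the state. Each level contributes at most $3$ to $k_v$, so $0\le k_v\le5\lambda$. On $[0,1/5\lambda]$, the function $f$ is within $1$ of its Taylor polynomial of degree $\lceil\lambda\rceil$. Moreover, $f(0)=0$ and $|f|\le4H$. Markov's inequality for polynomials states that $\max|P'|\le2(\deg P)^2\max|P|$ on an interval of length $1$. It yields $f(t)\le\lambda^CtH$ for $t=w^{-1/8}$.

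Interrupt the sampling if the current minor $A$ has $s_A>e^{-H/2}$. The quantity $\nu(H-H_A)$ is a relative entropy, so interruption can only decrease it. Since $\nu(e^{H_A-H})\le1$, we obtain $\nu(|H-H_A|)\le\lambda^CtH$ on average over the roots. In particular, interruption has $\nu$-probability $o(1)$. We always have $H_A\ge H/3$, so \eqref{eq:ext} bounds the average of $\nu((\eta_A-\eta)_+)$ by $\lambda^Ct$. The same bound holds for the negative part, because $\nu(\eta_A)=\eta$. Thus the first three requirements on $B$ hold with probability $1-o(1)$, under $\nu$ and the choice of roots.

\smallskip\noindent\emph{Estimation.}
Each $\Sigma_r(b)$ is a sum over lanes $y$ of terms determined by tracing $A_y$. For every root $y$ of level $j$ with $2^{j-1}<|A_y|\le2^j$, count the term of $y$ with weight $2^j/t$. This defines an $\F_{U_t}$-measurable estimate $z_r$. For a fixed state it is unbiased, with variance at most $2t^{-1}\sum_y|A_y|\xi_y^2$. Under \eqref{eq:win} this is at most $C\lambda D^2w^{-3/8}$. The roots of level $0$ similarly give an unbiased estimate $z$ of $Z(b)$, with variance at most $M/t$. By \eqref{eq:drift} and the bound $|Z(b)|\le CD$, we have $z\in[cD,CD]$ with probability at least $c$.

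\smallskip\noindent\emph{Removal of the sampled switches.}
With probability $1-o(1)$, the prescribed lengths sum to at most $\lambda^2tM$. Fix such roots, and let $d=b\one_{U_t}=b-a$. The union bound used for \eqref{eq:arcs}, applied with $\|d\|\le\lambda\sqrt{tM}$, shows that
\[
|Z(d)|+\Sigma_2(d)+\sum_{W\text{ long}}|Z_W(d)|\le\lambda^C\sqrt t\,D,
\]
except with probability $e^{-10H}$. To bound $\Sigma_0(d)$, it therefore suffices to bound $\Phi(d)$. Use an ordering that begins with the sampling, and let $d'_v=\operatorname{sgn}(\gamma_v)\one[v\in U_t]$. Then
\[
|\Phi(d)|\le2\langle d',\gamma\rangle+|\Phi^\circ(d)|\le\Phi(d')+|\Phi^\circ(d')|+|\Phi^\circ(d)| .
\]
By \eqref{eq:flux}, the mean of $\Phi(d')$ on $\{X\in\{i,i'\}\}$ is bounded in terms of $\E[|Z(d')|;\T]$. Theorem~\ref{thm:conc} and \eqref{eq:sg} now give
\[
\E[|\Phi(d)|;X\in\{i,i'\}]\le\lambda^C\sqrt t\,Ds .
\]

By \eqref{eq:ratio} we have $s\le3\Lambda p$. So the left side of the inequality in the lemma, divided by $p_B$, has average at most $\lambda^Cw^{-1/16}D$ over the retained choices of roots and under $\nu$. It is therefore at most $D/\lambda$ with probability $1-o(1)$. All the requirements hold together with positive probability.
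\end{proof}

\subsection{Giant faces}
We complete the proof of Theorem~\ref{thm:tail} inside the minor $B$. The symbols $V,p,p',s$ now refer to $B$, while $H,M,D,\eta$ keep their values. We write $Z$, $Z_A$, $\Phi$, and $\Sigma_j$ for the sums with coefficients $a$. Let $\nu^-$ and $\nu^+$ denote expectation conditional on $X=l$ and on $X=l+1$.

By Lemma~\ref{lem:normal}, we have $\E[Z;X>l]=\pm z(s-p)+o(Dp)$, with the sign of $i'-i$. So \eqref{eq:flux} gives
\[
\nu^-(\Phi)=3z\pm\frac{2z(s-p)}{\PP(X=l)}+o(D),\qquad
\nu^+(\Phi)=z\pm\frac{2z(s-p)}{\PP(X=l+1)}+o(D).
\]
For either sign, the difference is $2z+2z(s-p)(1/p-1/p')+o(D)$. By \eqref{eq:ratio} and the inequality $s-p\ge p'$, we conclude that
\begin{equation}\label{eq:gap}
\nu^-(\Phi)-\nu^+(\Phi)\ge2z-o(D)\qquad\text{and}\qquad|\nu^-(\Phi)-3z|\ge2z-o(D).
\end{equation}

Let $h=H/w^{10}$. A face $W$ is \mdef{giant} if the probability of $\T$, given that $W$ is a face, exceeds $e^{-h}$. An event is \mdef{negligible} if its probability given $\T$ is smaller than every power of $1/n$. All our variables are polynomially bounded, so negligible events do not affect the estimates below.

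Let $U\subseteq U'$ be successive stopping sets, and write $s_U=\PP(\T\mid\F_U)$. Outside a negligible event,
\begin{equation}\label{eq:exh}
s_U>e^{-h}\quad\Longrightarrow\quad s_{U'}\ge e^{-h/2}s_U\ \text{ and }\ |Z(a\one_{V\setminus U'})|\le C\sqrt{hM}=CD/w^5 .
\end{equation}
Indeed, given $\F_U$, the first conclusion fails on a part of $\T$ of probability at most $e^{-h/2}s_U$. The second fails with probability at most $e^{-2h}\le e^{-h}s_U$.

Let $\GG$ be the event that $|Z-z|\le z/2$, that \eqref{eq:arcs} and \eqref{eq:win} hold, and that \eqref{eq:exh} holds whenever $U$ and $U'$ are obtained by tracing at most five arcs. Then $\GG$ has probability $1-O(1/\lambda)$ under $\nu^-$ and under $\nu^+$. Let $K$ be the number of giants on $\GG$, and put $K=0$ elsewhere. On $\GG$, by \eqref{eq:exh} and inclusion--exclusion, we have the following facts.
\begin{itemize}
\item[(a)] Every giant satisfies $Z_W=Z+o(D)$. By \eqref{eq:arcs}, its length exceeds $c_0M$ for a small constant $c_0>0$.
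\item[(b)] We have $K\le3$. Otherwise every switch would miss one of four giants, and $Z$ would be $o(D)$.
\item[(c)] Let $V^*$ be the set of switches that meet all the giants. Replacing $a$ by $a\one_{V^*}$ changes $Z$, and $Z_A$ for every arc $A$, by $O(D/w^5)$.
\end{itemize}
We define three variables on $\GG$, and we set them equal to zero elsewhere:
\[
Q_1=\sum_{\substack{W\text{ long,}\\\text{not giant}}}Z_W,\qquad
Q_2=\frac{1}{3M}\sum_{W\text{ giant}}|W|,\qquad
Q_3=\sum_{y\text{ on a giant}}|\xi_y| .
\]

\begin{lemma}\label{lem:same}
The means under $\nu^-$ and $\nu^+$ differ by $o(D)$ for $Q_1$ and $Q_3$, and by $o(1)$ for $Q_2$.
\end{lemma}

\begin{proof}
A revealing process is \mdef{guarded} if it is abandoned as soon as the current minor has $s_A>e^{-h/2}$. Its final minors with $p_A>0$ have $H_A\ge H/w^{11}$. Put $\rho_A=p'_A/p_A$ and $\rho=p'/p$. By \eqref{eq:ext} and Lemma~\ref{lem:normal},
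\[
\rho_A-\rho\le\eta(w^{11\kappa}-1)+\Lambda^{-2}+\Lambda^{-3}s_A/p_A .
\]
Here $\eta\le\rho$ and $\rho\ge1/2$, and the last term has mean at most $3\Lambda^{-2}$ given $X=i$. The total variation distance between the laws of $A$ under $\nu^-$ and $\nu^+$ is the mean of $(\rho_A/\rho-1)_+$ given $X=i$. It is therefore at most $\lambda^{-1/3}$.

Suppose that a variable $f$ vanishes off $\GG$. Suppose also that on $\GG$, apart from a negligible event, it is determined by the outcome of a guarded process. Then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tv}
|\nu^-(f)-\nu^+(f)|\le\lambda^{-1/7}\bigl(\nu^-(f^2)+\nu^+(f^2)\bigr)^{1/2}+n^{-2}.
\end{equation}

We use two kinds of guarded process. The first traces at most $w^2$ arcs of total length at most $c_0M$. By \eqref{eq:arcs} and \eqref{eq:exh}, it is abandoned only on a negligible part of $\GG$, provided that $c_0$ is small. The second traces the whole face of one lane $y$. On $\GG$ it completes the window of $y$. If it is abandoned later, then the face is giant, by \eqref{eq:exh}. So it always decides whether the face is giant, and it reveals the face whenever the face is not giant.

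Apply \eqref{eq:tv} to the indicator that $y$ lies on a giant, and sum over $y$. This proves the claim for $Q_2$. Apply it to the product of that indicator with $|\xi_y|$. By \eqref{eq:win}, the errors sum to at most $C\lambda^{-1/7}\sqrt{MH\ln w}=o(D)$. This proves the claim for $Q_3$.

For $Q_1$, consider the long faces with lengths in $(2^{j-1},2^j]$. Choose $\max(1,\lfloor c_0M/2^j\rfloor)$ lanes independently at random, and trace $2^j$ lanes from each. A given face of such a length contains a chosen lane with a probability $q_W\ge c$ that depends only on its length. Let $f$ be the sum of $Z_W/q_W$ over the faces of such a length that contain a chosen lane and are not giant. Then $f=O(D)$ on $\GG$, and \eqref{eq:tv} applies for each choice of lanes. The average of $f$ over these choices is the corresponding part of $Q_1$. There are $O(\ln w)$ values of $j$, so the total error is $o(D)$.
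\end{proof}

\begin{lemma}\label{lem:three}
We have $\nu^-(|\Phi-3Z|\,\one[K=3])=o(D)$.
\end{lemma}

\begin{proof}
For a stopping set $U$, let $\Theta_U=\Phi(a\one_{V\setminus U})-3Z(a\one_{V\setminus U})$. Consider a minor defined by $U$ in which $s_U\ge e^{-2h}$. In it, \eqref{eq:flux} and \eqref{eq:sg} give $|\E[\Theta_U;X=l]|\le C\sqrt{hM}\,s_U$. By Lemma~\ref{lem:fixed} and \eqref{eq:sg}, in the same minor,
\[
\E[|\Theta_U|;X=l]\le|\E[\Theta_U;X=l]|+2\,\E[|\Theta_U-\E\Theta_U|;\T]\le\lambda^C\sqrt{hM}\,s_U .
\]
Summing over these minors and using \eqref{eq:ratio}, we get
\[
\nu^-(|\Theta_U|\,\one[s_U\ge e^{-2h}])\le\lambda^CD/w^5=o(D).
\]

Choose three lanes at random. When $K=3$, they lie on three different giants with probability at least $c$, by (a). For each nonempty subset of the three lanes, let $U$ be obtained by tracing their faces. Since $N_v=3$ on $V^*$, in this situation $\Phi-3Z$ is a signed sum of the seven variables $\Theta_U$. By \eqref{eq:exh}, all seven have $s_U\ge e^{-2h}$. The lemma follows.
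\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:tail}]
By (a), on $\GG$ we have
\begin{equation}\label{eq:split}
\Phi=\Sigma_0+Q_1+KZ+o(D).
\end{equation}
By \eqref{eq:win}, the difference $\Phi-\Sigma_0$ is $O(D)$ outside a negligible event. So \eqref{eq:gap} and Lemmas~\ref{lem:normal} and~\ref{lem:same} give
\begin{equation}\label{eq:K}
\nu^-(K)-\nu^+(K)\ge2-o(1).
\end{equation}
Since $cK\le Q_2\le K$, Lemma~\ref{lem:same} now yields $\nu^+(K)\ge c$. Then $\nu^-(K)\ge2+c$. By (b), the $\nu^-$-probability $\alpha$ of $\{K=3\}$ is at least $c$.

When $K=3$, each switch of $V^*$ has exactly one lane on each giant. By (c), we then have
\[
\Sigma_1=3Z+o(D),\qquad Q_3=\Sigma_2+o(D),\qquad Q_1=o(D).
\]
This event has probability at least $c$, so it determines the constants of Lemma~\ref{lem:normal}. We get $z_1=3z+o(D)$ and $z_2\ge3z-o(D)$. By \eqref{eq:split} and Lemma~\ref{lem:three}, we also get $z_0=o(D)$.

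Since $Q_3\le K\Sigma_2$, Lemma~\ref{lem:same} gives $\nu^+(K)\ge\nu^-(Q_3)/z_2-o(1)$. By \eqref{eq:K},
\[
\nu^-(K-Q_3/z_2)\ge2-o(1).
\]
The variable $K-Q_3/z_2$ is at most $K$, and on $\{K=3\}$ it differs from $2$ by $o(1)$ in mean. Hence, with $\nu^-$-probability $1-o(1)$, either $K=3$, or else $K=2$ and $Q_3=o(D)$.

In the latter case each switch of $V^*$ has at most one lane off the giants. So (c) gives
\[
Q_1=\Sigma_1-\sum_{y\text{ on a giant}}\xi_y+o(D)=\Sigma_1+o(D).
\]
By \eqref{eq:split}, up to errors that are $o(D)$ in mean, $\Phi$ equals $5z$ in this case and $3z$ when $K=3$. Thus
\[
\nu^-(\Phi)-3z=2(1-\alpha)z+o(D).
\]
As $c\le\alpha\le1$, this contradicts the second inequality of \eqref{eq:gap}.
\end{proof}

\section{Genus Distributions}\label{sec:graphs}

\subsection{The network of a graph}
Vertices of any degree can be simulated by three-way switches.

\begin{lemma}\label{lem:graph}
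Let $G$ be a graph with $m$ edges, where $m$ is large. There is a network with at most $n=16m^{21}$ lanes whose states determine rotation systems of $G$ with the same numbers of faces. Each rotation system arises with $1+O(m^{-18})$ times its uniform probability.
\end{lemma}

\begin{proof}
Choose $r$ with $m^{20}\le2^r<2m^{20}$. Detach each edge-end $y$ from its vertex $u$, and attach it to the root of a new complete binary tree with leaves numbered $1,\dots,2^r$. Identify all these leaves with $u$. Order the edges at $u$ cyclically by leaf number, breaking ties by a fixed order of the original edge-ends.

The lanes are the edge-ends of the enlarged graph. An internal tree vertex $v$ has an upward edge-end $v_0$ and two downward edge-ends $v_+$ and $v_-$. In place of a rotation we give it the transposition $(v_0\,v_{\epsilon_v})$. The two possible transpositions differ by a $3$-cycle. Composing these transpositions and the fixed rotations with the involution that exchanges the two ends of every edge, we obtain a network.

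A state splits each tree vertex into a $2$-valent vertex and a $1$-valent vertex. In each tree, exactly one path then joins the root to a leaf, and all other edges lie on pendant paths at $u$. Subdivisions and pendant paths do not change the number of faces. So the state has as many faces as the rotation system of $G$ that orders the edge-ends by their selected leaves.

The selected leaves are independent and uniform. At a vertex of degree $d$, a given linear order therefore has probability between $\binom{2^r}{d}2^{-rd}$ and $\binom{2^r+d-1}{d}2^{-rd}$. Both bounds are $(1+O(d^22^{-r}))/d!$. Multiplying over the vertices proves the last claim.
\end{proof}

In this network $1/2\le X\le m$, and by Euler's formula the genus is a constant minus $X$. The mean and variance of the genus differ from $\mu(G)$ and $\sigma(G)^2$ by $O(m^{-16})$. The strict inequalities used below have relative margins at least $m^{-3}$, so they pass from the network to $G$.

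\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Apply Theorem~\ref{thm:bulk} with $L=\sigma^{2c}$, where $c$ is small enough that $L^{C_0}\le\sigma$. The hypothesis on $\sigma$ ensures that $L\ge4\lambda$. This gives the formula for the ratio. The same theorem with $L/4$ in place of $L$ bounds the remaining fraction by $2e^{-L/4}\le\exp(-\sigma^c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=n^{3\theta}$, where $\theta$ is so small that each of the fixed powers of $L$ below is less than $m^{\delta}/2$.

Suppose first that $\sigma\ge L^{C_0}$, as is the case in (i). By Theorem~\ref{thm:bulk}, the distribution is positive and strictly log-concave within distance $2\sigma\sqrt L$ of the mean. Inside that window, it decreases strictly in the outward direction at all distances exceeding $L^C$. At distances $\frac32\sigma\sqrt L$ and more, the tail has probability less than $e^{-L}$. There Theorem~\ref{thm:tail} shows that each term is at most $1-m^{-3}$ times its inner neighbour. These ranges overlap, so both (i) and (ii) follow.

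Suppose next that $\sigma<L^{C_0}$. By Theorem~\ref{thm:kernel}, the tails at distance $L^C$ from the mean have probability at most $e^{-L}$. Theorem~\ref{thm:tail} again gives (ii).
\end{proof}

\subsection{Examples}
To apply Theorem~\ref{thm:main}, one needs only a crude lower bound on the variance.

\begin{example}
Suppose that deleting some edges splits $G$ into components $G_1,\dots,G_t$, each incident with at most $b$ deleted edges. Deleting one edge changes the number of faces by $1$. So the conditional mean of the genus, given the rotations at the vertices of $G_j$, has standard deviation at least $\sigma(G_j)-b/2$. These conditional means are independent, and therefore
\[
\sigma(G)^2\ge\sum_j\bigl(\sigma(G_j)-b/2\bigr)_+^2 .
\]
Thus a large graph is unimodal if $m^{\delta}$ of its pieces satisfy $\sigma(G_j)\ge b/2+1$. The pieces may be joined in a chain, in a ring, or in any other pattern. In contrast with \cite{GMTW}, nothing need be known about their partial genus distributions.
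\end{example}

\begin{cor}\label{cor:chord}
For every $\ell$ there is a $c>0$ with the following property. Let $G$ be a sufficiently large simple graph with $m$ edges and maximum degree $\Delta\le m^c$. If at least $\sqrt m$ edges are chords of cycles of length at most $\ell$, then the genus distribution of $G$ is unimodal.
\end{cor}

\begin{proof}
A greedy choice gives $t\ge\sqrt m/(\ell^4\Delta^\ell)$ vertex-disjoint such cycles, each with a chord. The chord divides its cycle into two cycles, which we orient oppositely along the chord. With probability at least $\Delta^{-\ell-2}$, both are faces. The rotation at a fixed end of the chord then contains consecutive edge-ends $y,y',y''$, where $y'$ belongs to the chord. Interchanging $y'$ and $y''$ merges three distinct faces, whatever the other rotations may be.

This operation defines disjoint pairs of configurations on the vertices of the cycle. Condition on everything except the choices within these pairs. The genus is then a constant plus a sum of $r$ independent fair bits, where $\E r\ge2t\Delta^{-\ell-2}$. So $\sigma(G)^2\ge t\Delta^{-\ell-2}/2\ge m^{1/4}$ for small $c$.
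\end{proof}

\begin{example}
Corollary~\ref{cor:chord} applies to all large hypercubes, and to all large simple triangulations of closed surfaces, of any genus, with $\Delta\le m^c$. It also applies to all large $3$-connected planar graphs with $\Delta\le m^c$. Indeed, such a graph has $f\ge m/3$ faces, and at least $3f/4$ of them have length at most $24$. Fewer than $2f$ edges separate these faces from the longer ones, since the dual is simple and planar. So at least $f/8$ edges separate two faces of length at most $24$, and each of these edges is a chord of a cycle of length at most $46$.
\end{example}

\section{Conclusions}

We have shown that a large counterexample to Conjecture~\ref{conj:M} would have genus variance $m^{o(1)}$, and that all of its peaks would lie within $m^{o(1)}$ of its average genus. In particular, the irregularities near the minimum genus that destroy log-concavity in \cite{Mo} can never create a second peak far from the mean. We have also shown that, once the variance exceeds a power of $\log m$, log-concavity can fail only at genera that carry a very small share of the embeddings.

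Our arguments lose powers of $\log m$ in \S\ref{sec:net} and a small power of $m$ in \S\ref{sec:tail}. They therefore do not decide unimodality for graphs whose genus variance is of logarithmic order. We know of no reason for the number of edges to enter the thresholds at all, and we propose two intermediate steps toward Mohar's conjecture.

\begin{conj}
There is an absolute constant $\sigma_0$ such that every graph with $\sigma(G)\ge\sigma_0$ has a unimodal genus distribution.
\end{conj}

\begin{conj}
There is an absolute constant $C$ such that, for every graph $G$, every local maximum of the positive terms of the genus distribution lies within distance $C$ of $\mu(G)$.
\end{conj}

\end{document}
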